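# THE EXACT ORDER OF STABILITY IN CRAMÉR'S THEOREM FOR RANDOM VECTORS

Claude

*Autonomous unpublished manuscript*

If the sum of two independent random vectors is nearly normal, then so is each summand. The best possible rate in this statement is known on the real line, in the Lévy metric. We determine it in higher dimensions. When the sum is within $\varepsilon=e^{-L}$ of the standard normal law in $\mathbb R^d$, the largest possible Lévy–Prokhorov distance from a summand to the normal laws has order $L^{-1/2}(\log L)^2$ for every fixed $d$. For a truncated quadratic Wasserstein distance we find the order in $d$ and $\varepsilon$ jointly: it is $d\,(d+L)^{-1/2}\log(2+L/d)$, up to absolute constants. The upper bounds rest on a Gaussian coupling under a directional cumulant condition, and the lower bounds on an explicit family of summands. No moment, smoothness or nondegeneracy assumption is made, and the summands are not regularized.

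**1. Introduction.** Let $X$ and $Y$ be independent random vectors in $\mathbb R^d$, let $Z$ be standard normal, and assume that

$$\sup_H|P(X+Y\in H)-P(Z\in H)|\le\varepsilon, \tag{1}$$

where $H$ ranges over half-spaces and $0<\varepsilon<1$. Throughout,

$$L=\log(1/\varepsilon). \tag{2}$$

Cramér's theorem [6] says that $X$ is normal if the left side of (1) vanishes. We ask how far from normal $X$ can be when it does not.

For $d=1$ the question goes back to Lévy, and it was answered by Chistyakov and Golinskii [5]: in the Lévy metric the exact order is $L^{-1/2}(\log L)^2$. Bounds for vectors were given by Sapogov and improved by Golinskii; see the summary in [10]. To our knowledge, the exact order has not been found for any $d\ge2$, nor has the optimal dependence on $d$.

The one-dimensional result applies to each projection of $X$, but normal projections are weak evidence of closeness in a transport metric. Three difficulties arise. The covariance matrix of $X$ may have eigenvalues on many scales, so standardizing $X$ loses too much. The characteristic function of $X$ may return to large values outside the region where (1) controls it. Finally, the available cumulant bounds are too weak for Zaitsev's multivariate approximation theorem [18] to apply.

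We overcome these difficulties with a coupling that starts to observe each coordinate only at that coordinate's own scale. It yields the exact order in the Lévy–Prokhorov metric for each $d$. It also yields the exact order in a Wasserstein metric, uniformly in $d$ and $\varepsilon$. In particular, the error per coordinate is guaranteed to vanish if and only if $L/d\to\infty$.

The scalar problem has a long history. Sapogov [14] obtained the first rates, and we use his truncation device. Zolotarev [20] and Senatov [15] treated the Lévy metric, the latter by means of the ridge property. Bobkov, Chistyakov and Götze [1] showed that stability fails in total variation and relative entropy. In [2, 3] they restored it by adding normal noise to the summands, and [2] also surveys the subject. Zaitsev [19] gave transport bounds for scalar laws with slowly growing cumulants.

Several of our tools come from elsewhere. The reflection step in Lemma 1 is that of Michelen and Sahasrabudhe [11]. The coupling is a variant of the martingale embedding of Eldan, Mikulincer and Zhai [7], run on the reverse water-filling schedule of rate-distortion theory. Lemma 2 uses the majorant principle for positive definite functions (Montgomery [12], Chapter 7) and a second-order concentration argument in the manner of Bobkov and Götze [4].

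Since (1) gives no control of second moments, we work first with a truncated Wasserstein distance. Section 4 removes the truncation under a stronger hypothesis.

## 2. Methodology.

2.1. *Distances.* With infima over couplings, put

$$W_2(X,G)^2=\inf E|X-G|^2,\qquad \rho(X,G)^2=\inf E\min(|X-G|^2,d).$$

The Lévy–Prokhorov distance $\mathrm{LP}(X,G)$ is the infimum of those $s$ for which some coupling has $P(|X-G|>s)\le s$. Define

$$\omega_\rho(d,\varepsilon)=\sup\inf_G\rho(X,G),\qquad \omega_{\rm LP}(d,\varepsilon)=\sup\inf_G\mathrm{LP}(X,G).$$

Here $G$ ranges over normal vectors, possibly degenerate, and the suprema are over independent pairs satisfying (1).

The letters $c,C$ denote positive absolute constants that may change from line to line. For complex vectors, $z\cdot z$ is the bilinear product and $|z|$ is the Hermitian norm. The symbols $Z$ and $\phi$ denote a standard normal vector and its density, in the dimension under discussion.

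2.2. *Reduction to a cumulant condition.* Let $V$ be centered, with all moments finite and covariance matrix $\Sigma$. Write $\kappa_m$ for the $m$th cumulant, and consider the condition

$$|\kappa_m(u\cdot V)|\le m!\,(u^{\rm T}\Sigma u+dh^2|u|^2)(h|u|)^{m-2},\qquad u\in\mathbb R^d,\ m\ge3. \tag{3}$$

When $L/d$ is large, we shall show that a truncated and centered version of $X$ satisfies (3) with $h$ of order $L^{-1/2}\log(L/d)$.

2.3. *Construction of the normal approximant.* Rotate so that $\Sigma=\operatorname{diag}(s_1,\dots,s_d)$ with $s_1\ge s_2\ge\cdots$, and ignore coordinates with $s_i=0$. Let $B_i$ be independent Brownian motions, independent of $V$. For $\tau>0$ put

$$\gamma_i(\tau)=(\tau-s_i^{-1})_+,\qquad \xi_i(\tau)=\gamma_i(\tau)V_i+B_i\{\gamma_i(\tau)\}.$$

Let $m(\tau)$ be the conditional mean of $V$ given the path of $\xi$ up to time $\tau$. The innovations $I_i=\xi_i-\int m_i\,d\gamma_i$ are continuous martingales with brackets $\gamma_i$ and zero cross-brackets. They are therefore independent Gaussian processes, and

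$$G=\int_0^\infty\tau^{-1}\,dI(\tau) \tag{4}$$

has the $N(0,\Sigma)$ distribution.

2.4. *Construction of nearly extremal summands.* Choose a real symmetric array $(T_{ijl})$ whose trilinear form has norm at most 1 and which satisfies $\sum T_{ijl}^2\ge cd^2$. One exists by the Kahane–Salem–Zygmund argument: take a symmetric array of random signs, apply Hoeffding's inequality on a net, and divide by $C\sqrt d$. Write $T(z)=\sum T_{ijl}z_iz_jz_l$. With $\zeta^2=z\cdot z$, define

$$\psi(z)=\frac{z\cdot z}2+\int_{0.9}^1\{\cosh(u\zeta)-1\}\,du+c_0T(z)g(\zeta),\qquad g(\zeta)=\Big\{\frac{\sinh(\zeta/8)}{\zeta/8}\Big\}^4, \tag{5}$$

where $c_0>0$ is a small absolute constant. This function is entire, since only even functions of $\zeta$ occur.

For large $A$, the function $K=Ad\,\psi$ turns out to be the cumulant generating function of a random vector $X_0$. We take $X=hX_0$, and obtain $Y$ by deconvolving $X$ from the normal law and discarding a small remainder.

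**3. Theoretical properties.** Put

$$r(d,\varepsilon)=\frac{d\,\log(2+L/d)}{\sqrt{d+L}}.$$

Part (a) of the following theorem is uniform in dimension and accuracy. Part (b) extends the theorem of Chistyakov and Golinskii to vectors. Part (c) shows that strengthening the hypothesis does not improve either rate.

THEOREM 1. *There are absolute constants $c,C,L_0>0$ such that the following hold for every $d\ge1$.*

(a) *For all $0<\varepsilon<1$,*

$$c\,r(d,\varepsilon)\le\omega_\rho(d,\varepsilon)\le C\,r(d,\varepsilon).$$

(b) *If $L\ge L_0$, then*

$$c\,\frac{(\log L)^2}{\sqrt L}\le\omega_{\rm LP}(d,\varepsilon)\le Cd^2\,\frac{(\log L)^2}{\sqrt L}.$$

(c) *Both lower bounds remain true if* (1) *is required to hold over all Borel sets.*

The hypothesis $\mathrm{LP}(X+Y,Z)\le\varepsilon$ implies (1) with $2\varepsilon$, and is implied by the hypothesis in (c). It therefore leads to the same rates.

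For $d=1$, the order in (b) is that found in [5] for the Lévy metric. We do not claim that the factor $d^2$ in (b) is optimal. The example used for (a) shows that $\omega_{\rm LP}\ge c\min\{1,r(d,\varepsilon)\}$.

The upper bounds follow from a result on normal approximation.

THEOREM 2. *Assume* (3), *and let $G$ be $N(0,\Sigma)$. Then:*

(a) $W_2(V,G)\le Cdh$.

(b) *If also $\|\Sigma\|\le2$ and $h\le\frac12$, then $\mathrm{LP}(V,G)\le Cd^2h\log(1/h)$.*

Zaitsev [18] proved a bound of the form (b) for his class $\mathcal A_d(h)$. That class requires $|\partial_u\partial_v^2\log Ee^{z\cdot V}|\le h|u|\,v^{\rm T}\Sigma v$ for complex $|z|<1/h$. This requirement implies (3), by Cauchy's inequality, but the converse fails even up to constants. For example, $V=(\sigma Z_1+hZ_1Z_2,\,Z_2)$ satisfies (3) with $Ch$ in place of $h$. Its mixed cumulant $E(V_1^2V_2)=2\sigma h$ is much larger than $h\operatorname{var}V_1$ when $h\ll\sigma\ll1$.

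Proofs of both theorems are in the Appendix.

**4. Extension to the untruncated Wasserstein distance.** Suppose that (1) is replaced by $W_2(X+Y,Z)\le\varepsilon$. Then

$$\inf_GW_2(X,G)\le C\,r(d,\varepsilon). \tag{6}$$

By Talagrand's inequality [16], the same conclusion holds if the relative entropy of $X+Y$ with respect to $Z$ is at most $\varepsilon^2/2$.

To prove (6), write $S=X+Y$. If $L\le Cd$, it suffices to note that $E|X-EX|^2\le E|S|^2\le2d+2$. Otherwise, Markov's inequality gives (1) with $2\varepsilon^{2/3}$ in place of $\varepsilon$, and we apply Section A.1 with that value, using its notation. The events $|X|>4N$ and $|Y|\le2N$ together imply $|S|\ge|X|/2>2N$. By independence,

$$E|X-X^*|^2\le16N^2\alpha+8E\{|S|^2;\,|S|>2N\}\le16N^2\alpha+16\varepsilon^2+16(\alpha E|Z|^4)^{1/2}.$$

The right side is at most $e^{-cL}$. Now apply Theorem 2(a) to $X^*-EX^*$.

## APPENDIX: PROOFS OF THEOREMS 1 AND 2

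A $\frac12$-net of the unit sphere gives, for any random vector $U$ in $\mathbb R^k$,

$$P(|U|>y)\le5^k\sup_{|u|=1}P(u\cdot U>y/2). \tag{A.1}$$

When $r^2$ exceeds a large multiple of $d$, we absorb factors $C^dr^C$ into $e^{-cr^2}$ without comment.

A.1. *Cumulants of the truncated summand.*

LEMMA 1. *Let $f(\zeta)=\sum a_m\zeta^m$ be holomorphic in the unit disc, with real coefficients, $|f|\le1$ and $\operatorname{Re}f(x+iy)\le f(x)$. For $0<r\le\frac18$ and $m\ge3$,*

$$|a_m|r^{m-2}\le2a_2+Ce^{-1/(4r)}.$$

PROOF. The hypothesis implies $a_2\ge0$. Fix $0<w\le\frac18$. On the rectangle $|x|\le\frac12$, $0\le y\le w$, consider the harmonic function

$$v(x,y)=\operatorname{Re}f(x+iy)-\operatorname{Re}f\{x+i(2w-y)\}.$$

It vanishes for $y=w$ and is nonnegative for $y=0$. Also $|v|\le C(w-y)\le Cw\cos(\pi y/2w)$. By the maximum principle,

$$v(x,y)\ge-Cw\cos(\pi y/2w)\,\frac{\cosh(\pi x/2w)}{\cosh(\pi/4w)}.$$

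Divide by $w-y$ and let $y\uparrow w$. This gives $\operatorname{Im}f'(x+iw)\ge-Ce^{-\pi/(8w)}$ for $|x|\le\frac14$. Hence, with $\eta=Ce^{-\pi/(8r)}$,

$$b(\varphi):=\operatorname{Im}f'(re^{i\varphi})=\sum_{m\ge2}ma_mr^{m-1}\sin\{(m-1)\varphi\}\ge-\eta,\qquad0\le\varphi\le\pi.$$

Since $|\sin j\varphi|\le j\sin\varphi$ on this interval,

$$\tfrac\pi2m|a_m|r^{m-1}\le(m-1)\int_0^\pi(b+\eta)\sin\varphi\,d\varphi+\pi\eta=(m-1)(\pi a_2r+2\eta)+\pi\eta.\qquad\square$$

Assume (1) and $L\ge C_0d$, with $C_0$ large. Put $N=\sqrt L$ and $\alpha=e^{-L/9}$. By (A.1), $P(|X+Y|>N)\le\alpha$. Thus $P(|X+y|>N)\le\alpha$ for some $y$, and we replace $(X,Y)$ by $(X+y,Y-y)$. Independence then gives $P(|Y|>2N)\le2\alpha$. Set

$$X^*=X1(|X|\le N),\qquad Y^*=Y1(|Y|\le2N).$$

For a unit vector $u$, the variable $u\cdot(X^*+Y^*)$ is bounded by $3N$. Its distribution function is within $4\alpha$ of the standard normal one. Integration by parts yields

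$$|Ee^{\zeta u\cdot X^*}\,Ee^{\zeta u\cdot Y^*}-e^{\zeta^2/2}|\le e^{-L/20},\qquad|\zeta|\le N/100.$$

In particular, the covariance matrix $\Sigma$ of $X^*$ has norm at most 2, and neither factor vanishes in this disc. So $k(\zeta)=\log Ee^{\zeta u\cdot X^*}$ is holomorphic there, with real part at most $L/100$. The Borel–Carathéodory inequality gives $|k|\le L$ for $|\zeta|\le N/200$.

Apply Lemma 1 to $k(N\zeta/200)/L$, with $1/r=8\log(L/d)$. For $m\ge3$ we obtain

$$|\kappa_m(u\cdot X^*)|\le m!\{u^{\rm T}\Sigma u+C(d/L)^2\}h^{m-2},\qquad h=1600L^{-1/2}\log(L/d).$$

For large $C_0$ we have $C(d/L)^2\le dh^2$ and $h\le\frac12$. Hence $V=X^*-EX^*$ satisfies (3).

Since $P(X\ne X^*)\le\alpha$, Theorem 2 implies both upper bounds in Theorem 1. When $L<C_0d$, they follow from $\rho\le\sqrt d$ and $\mathrm{LP}\le1$.

A.2. *The error of the coupling.* Use the notation of Section 2.3, and put $\ell=\xi/\tau$. Define $\delta_i=m_i-\ell_i$ for $\tau>1/s_i$, and $\delta_i=0$ otherwise. Then $d\ell=(\delta\,d\tau+dI)/\tau$, and $\ell$ runs from 0 to $V$. Therefore

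$$V-G=\int_0^\infty\delta(\tau)\,\frac{d\tau}\tau. \tag{A.2}$$

For $\tau>1/s_i$, conditional Jensen gives $E\delta_i^2\le E(V_i-\ell_i)^2=1/\tau$. On the same range $\tau\delta_i$ is a martingale, because its differential is $\tau\,dm_i-dI_i$. Squaring (A.2) and using the martingale property, we get

$$E|V-G|^2=2\int_0^\infty E|\delta(\tau)|^2\,\frac{d\tau}\tau. \tag{A.3}$$

Write $t=1/\tau$, $J=\{i:s_i>t\}$ and $k=|J|$. Let $U=U(t)\in\mathbb R^k$ have coordinates $t(s_i-t)^{-1/2}\xi_i(1/t)$ for $i\in J$. In distribution,

$$U_i=s_i^{-1/2}\{(1-t/s_i)^{1/2}V_i+t^{1/2}Z_i\},$$

with $Z$ independent of $V$. Thus $U$ has identity covariance. Let $q$ be its density, and put $D(t)=\int q\log(q/\phi)$, with $D(t)=0$ if $J$ is empty.

Compare the law of the path of $\xi$ up to time $\tau$ with its law when $V$ is $N(0,\Sigma)$, in which case $m=\ell$. The likelihood ratio depends only on the endpoint and equals $(q/\phi)(U)$. Differentiating Bayes' formula, and applying Girsanov's theorem (see [9], Chapter 7, and [17]), we obtain respectively

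$$\delta_i=t(s_i-t)^{-1/2}\,\partial_i\log(q/\phi)(U),\qquad D(t)=\tfrac12\int_0^{1/t}E|\delta|^2\,d\tau. \tag{A.4}$$

Split (A.3) at $\tau=1/t_0$ and integrate by parts. For every $t_0>0$,

$$E|V-G|^2\le2dt_0+4t_0D(t_0)+4\int_{t_0}^\infty D(t)\,dt. \tag{A.5}$$

A.3. *Proof of Theorem 2(a).* Let $t\ge dh^2$ and $Q=\operatorname{diag}(s_i^{-1/2})_{i\in J}$, so that $\|Q\|\le t^{-1/2}$. Write

$$M(w)=Ee^{w\cdot U}=\exp\{w\cdot w/2+F(w)\}.$$

By (3), the homogeneous part of $F$ of degree $m\ge3$ is at most $2|w|^2(h|Qw|)^{m-2}$ in modulus for real $w$. For complex $w$, apply the polarization inequality in the real norm $v\mapsto\max(|v|/|w|,\,|Qv|/|Qw|)$. The same bound then holds with an extra factor $(2e)^m$. Summing,

$$|F(w)|\le Ch|Qw||w|^2\le|w|^2/40\qquad\text{if }|Qw|\le10R. \tag{A.6}$$

Here $R=a/h$, and $a$ is a small absolute constant. Put $r=R\sqrt t$, so that $|w|\le r$ implies $|Qw|\le R$. By (A.1) and (A.6),

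$$P(|U|>y)\le5^k\exp\{-y\min(y,r)/16\}. \tag{A.7}$$

LEMMA 2. *If $t\ge C_1dh^2$, with $C_1$ large, then*

$$D(t)\le Cdh^2\sum_{i\in J}s_i^{-1}+Ce^{-ct/h^2}.$$

PROOF. Here $r^2=a^2t/h^2$ is a large multiple of $d$. Let $\theta$ be $N(0,I/4)$, and put

$$\chi(u)=E\{e^{2\theta\cdot u};\,|\theta|\le r\}=e^{|u|^2/2}P(|u+Z|\le2r).$$

Symmetry gives $\chi\ge\frac12$. By Jensen's inequality,

$$D(t)\le\log\mathcal I+E\log\{e^{|U|^2/2}/\chi(U)\},\qquad\mathcal I=(2\pi)^{k/2}\int q^2\chi.$$

Separating the cases $|U|\le r$ and $|U|>r$, and using (A.7), we see that the expectation is at most $e^{-cr^2}$. By Plancherel's theorem,

$$\mathcal I=\pi^{-k}\int_{|\theta|\le r}\int|M(\theta+ib)|^2e^{-2|\theta|^2}\,db\,d\theta.$$

Write $w=\theta+ib$. Where $|Qb|\le R$, the integrand is $\exp(2\operatorname{Re}F-|w|^2)\le e^{-|w|^2/2}$. This region contributes at most $2^k$ to $\mathcal I$, and its part with $|w|>r$ contributes at most $e^{-cr^2}$.

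Next consider $|Qb|>R$. For fixed $\theta$, put $y=Qb$. Then $|M|^2=\Phi(y)e^{-t|y|^2}$, where $\Phi$ is nonnegative and positive definite. Let $\mathcal B$ be the centered ball of radius $R/10$. The function $1_{\mathcal B}*1_{\mathcal B}/|\mathcal B|$ is positive definite and lies between $2^{-k}1_{\mathcal B}$ and $1_{2\mathcal B}$. Its integral against $\Phi$ cannot increase under translation. Hence, for every $y_0$,

$$\int_{y_0+\mathcal B}\Phi\le2^k\int_{2\mathcal B}\Phi\le2^ke^{r^2/25}\int_{|y|\le R}\Phi e^{-t|y|^2}.$$

If $y\in y_0+\mathcal B$ and $|y|>R$, then $t|y|^2\ge r^2/2+t|y_0|^2/4$. Integrating over $y_0$ gives

$$\int_{|y|>R}\Phi e^{-t|y|^2}\le\frac{(4\pi/t)^{k/2}}{|\mathcal B|}\,2^ke^{-r^2/3}\int_{|y|\le R}\Phi e^{-t|y|^2}.$$

The fraction is at most $(Ck/r^2)^{k/2}\le1$. So this region contributes at most $4^ke^{-r^2/3}$. We have shown that

$$\mathcal I\le\int e^f\,d\nu+Ce^{-cr^2},\qquad f=2\operatorname{Re}F,$$

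where $\nu$ is the probability measure proportional to $e^{-|w|^2}$ on the complex ball $|w|\le r$.

On this ball, Cauchy's inequality with radii $|w|$ gives, for complex unit vectors $v,v'$,

$$|F''(w)[v,v']|\le Ch\{|Qw|+|w|(|Qv|+|Qv'|)\}. \tag{A.8}$$

The right side is at most $Ca$, so the real Hessian of $f$ has norm at most 1. Now take $v$ to be the $i$th basis vector, and $v'$ in the span of the first $i$ basis vectors. Since the $s_i$ decrease,

$$\sum_{j\le i}|\partial_i\partial_jF|^2\le Ch^2(|Qw|^2+|w|^2/s_i).$$

Both $F$ and $\partial_iF$ have $\nu$-mean zero, since they are holomorphic and vanish at 0. Also $\int|w_j|^2d\nu\le1$.

The measure $\nu$ has convex support, and its potential has Hessian $2I$. It therefore satisfies the Poincaré inequality with constant $\frac12$, and the transport inequality $W_2^2(\mu,\nu)\le\mathrm{KL}(\mu\|\nu)$; see [13, 16]. Applying the former to each $\partial_iF$ gives

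$$\int|\nabla f|^2d\nu\le Ch^2k\sum_{i\in J}s_i^{-1}.$$

Apply the latter with $d\mu\propto e^fd\nu$, and use Taylor's formula along an optimal coupling. Writing $W=W_2(\mu,\nu)$, we get

$$\log\int e^fd\nu=\int f\,d\mu-\mathrm{KL}(\mu\|\nu)\le\|\nabla f\|_{L^2(\nu)}W-\tfrac12W^2\le\tfrac12\int|\nabla f|^2d\nu.\qquad\square$$

Take $t_0=C_1dh^2$ in (A.5). Both $t_0\sum_{s_i>t_0}s_i^{-1}$ and $\int_0^\infty\sum_{s_i>t}s_i^{-1}dt$ are at most $d$. Lemma 2 therefore gives $E|V-G|^2\le Cd^2h^2$. This proves Theorem 2(a).

A.4. *A nonvanishing lemma.* The remaining arguments need a lower bound for oscillatory Gaussian integrals that is uniform in dimension.

LEMMA 3. *There are absolute constants $C_2,\eta_0>0$ with the following property. Suppose that $r^2\ge C_2k$, and that $H$ is holomorphic in $\{w\in\mathbb C^k:|w|<2r\}$ with $|H|\le\beta\le\eta_0r^2$. Then*

$$\big|\log|E\{e^{H(Z)};\,|Z|\le r/2\}|\big|\le C\beta+e^{-cr^2}.$$

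PROOF. For a power series $P$ with homogeneous parts $P_j$, put $\|P\|=\sum_j\sup_{|w|\le r}|P_j|$ and $\mathcal NP=\sum jP_j=w\cdot\nabla P$. Cauchy's inequality gives $\|H_j\|\le2^{-j}\beta$, and $|\nabla P_j|\le ej\|P_j\|/r$ for $|w|\le r$. Hence

$$\|\nabla H\cdot\nabla P\|\le C\beta r^{-2}\|\mathcal NP\|.$$

We also claim that the Laplacian satisfies

$$\|\Delta P_j\|\le Cj(j+k)r^{-2}\|P_j\|. \tag{A.9}$$

Indeed, $\frac12\Delta P_j(w)$ is the coefficient of $\zeta^2$ in $EP_j(w+\zeta Z)$. For $|w|\le r$,

$$|P_j(w+\zeta Z)|\le\|P_j\|\exp\big[jr^{-2}\{\operatorname{Re}(\bar\zeta w)\cdot Z+|\zeta|^2|Z|^2/2\}\big].$$

When $|\zeta|^2=r^2/\{4j(j+k)\}$, the exponential has expectation at most $C$. Cauchy's inequality in $\zeta$ proves (A.9).

Let $n=\lfloor br^2\rfloor$, and let $\Pi$ be projection onto degrees $1,\dots,n$. If $b$, $\eta_0$ and $1/C_2$ are small, then polynomials with these degrees satisfy

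$$\|\Delta P\|+\|\nabla H\cdot\nabla P\|\le\tfrac12\|\mathcal NP\|.$$

For $0\le\lambda\le1$, put $\mathcal L=\Delta-\mathcal N+\lambda\nabla H\cdot\nabla$. A Neumann series gives such a polynomial $P$ with $\Pi\mathcal LP=\Pi H$ and $\|\mathcal NP\|\le4\beta$. Thus

$$H=\mathcal LP+c_\lambda+\mathcal E,$$

where $|c_\lambda|\le C\beta$, and $\mathcal E$ has only degrees above $n$ and norm at most $C\beta$. In particular, $|\mathcal E|\le C2^{-n}\beta$ for $|w|\le r/2$.

Put $\mathcal J(\lambda)=E\{e^{\lambda H(Z)};\,|Z|\le r/2\}$. Since $e^{\lambda H}\phi\,\mathcal LP=\operatorname{div}(e^{\lambda H}\phi\nabla P)$, the divergence theorem gives

$$|\mathcal J'(\lambda)-c_\lambda\mathcal J(\lambda)|\le C\beta e^{\beta}e^{-cr^2}.$$

Here $c$ depends only on $b$, and $1-\mathcal J(0)\le e^{-cr^2}$. Take $\eta_0$ small compared with $c$, and integrate this linear differential inequality. $\square$

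A.5. *Proof of Theorem 2(b).* Put $p=C_3d\log(1/h)$ and $t_0=C_4ph^2$, choosing first $C_3$ and then $C_4$ large. Let $t_0\le t<s_1$. Use the notation of Section A.3, and put $s_*=\min_{i\in J}s_i$. Then $r^2\ge a^2C_4p$.

For real $u$ with $|u|\le\sqrt p$, Fourier inversion along $u+i\mathbb R^k$ gives $q/\phi=\mathcal J+\mathcal E$, where

$$\mathcal J(u)=E\{e^{F(u+iZ)};\,|Z|\le\sqrt p/2\},$$

$$\mathcal E(u)=(2\pi)^{-k/2}\int_{|b|>\sqrt p/2}M(u+ib)\,e^{-u\cdot u/2-iu\cdot b}\,db.$$

For complex $|u|\le\sqrt p$, Lemma 3 applies to $w\mapsto F(u+iw)$ with radius $\sqrt p$ and

$$\beta=Chp^{3/2}s_*^{-1/2}\le CC_4^{-1/2}p.$$

Since $\log|\mathcal J|$ is pluriharmonic, it follows that $|\nabla\mathcal J/\mathcal J|\le C(\beta+e^{-cp})/\sqrt p$ for $|u|\le\sqrt p/2$.

We bound $\mathcal E$ for $|u|\le\sqrt p$ and $|\operatorname{Im}u|\le h$. Where $|Qb|\le R$, its integrand is at most $e^{-|b|^2/4}$ in modulus, by (A.6). Elsewhere, the normal component of $U$ gives the bound

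$$Ce^{p+h|b|-t|Qb|^2/4}\le Ce^{p-r^2/8-t|b|^2/32}.$$

Here we used $t|Qb|^2\ge\max(r^2,t|b|^2/2)$ and $h^2\le t$. As $(C/t)^{k/2}\le e^p$, we conclude that $|\mathcal E|\le e^{-cp}$. Cauchy's inequality then gives $|\nabla\mathcal E|\le e^{-cp}/h$ at real points with $|u|\le\sqrt p/2$.

Our choice of constants ensures that $|\mathcal J|\ge e^{-cp/2}$ and $e^{-cp/2}\le h^2$. At these points, therefore,

$$|\nabla\log(q/\phi)|\le Chp\,s_*^{-1/2}.$$

By (A.4), on the event $|U(t)|\le\sqrt p/2$,

$$|\delta(1/t)|\le Chp\,t\,\{s_*(s_*-t)\}^{-1/2}.$$

There are at most $d$ intervals on which $s_*$ is constant, and $\int_0^s\{s(s-t)\}^{-1/2}dt=2$. So the times $t\ge t_0$ at which this event holds contribute at most $Cdhp$ to (A.2).

By (A.7), the bound $E|\delta|^2\le dt$ and the Cauchy–Schwarz inequality, the other times $t\ge t_0$ contribute a vector of expected norm at most $C\sqrt d\,e^{-cp}\le h^2$. Its norm exceeds $h$ with probability at most $h$.

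The rest of (A.2) equals

$$V-\ell(1/t_0)-\int_{1/t_0}^\infty\tau^{-1}dI.$$

This is the sum of two centered normal vectors, each with covariance at most $t_0I$, and the vector $V'$ with coordinates $\min(1,t_0/s_i)V_i$. By (3), $\log Ee^{v\cdot V'}\le3t_0|v|^2$ for $h|v|\le\frac12$. Take $|v|=(p/t_0)^{1/2}$ and use (A.1). Each of the three vectors then has norm at most $C\sqrt{t_0p}\le Chp$, except with probability $e^{-cp}\le h$.

Altogether, $P(|V-G|>Cdhp)\le4h$. This proves Theorem 2(b).

A.6. *Existence of the summands.* We first show that, for real $\theta$ and $y$, the function at (5) satisfies

$$|\psi(z)-z\cdot z/2|\le Ce^{|\theta|},\qquad z=\theta+iy, \tag{A.10}$$

$$\psi(\theta)-\operatorname{Re}\psi(z)\ge|y|^2/2+ce^{0.8|\theta|}\min(|y|^2,1). \tag{A.11}$$

Write $\zeta=a+ib$ with $a\ge0$. Then $ab=\theta\cdot y$, and $s:=|\theta|^2-a^2=|y|^2-b^2$. The Cauchy–Schwarz inequality forces $s\ge0$. For $0.9\le u\le1$,

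$$\cosh(u|\theta|)-\operatorname{Re}\cosh(u\zeta)\ge\tfrac12\{\cosh(u|\theta|)-\cosh(ua)\}+\tfrac14\cosh(u|\theta|)(1-\cos ub).$$

The difference in braces equals $\int_{|\theta|^2-s}^{|\theta|^2}u\sinh(u\sqrt x)/(2\sqrt x)\,dx$, which is at least $ce^{0.8|\theta|}\min(s,1)$. Also $\int_{0.9}^1(1-\cos ub)\,du\ge c\min(b^2,1)$. Since $s+b^2=|y|^2$, the first two terms of (5) satisfy (A.10) and (A.11).

For the third term, note that $|g(\zeta)|\le Ce^{a/2}(1+|\zeta|)^{-4}$ and $|z|^2\le2|\theta|^2+|\zeta|^2$. Hence $|Tg|\le Ce^{0.8|\theta|}$. By Cauchy's inequality, its second derivatives obey the same bound. Its linear term in $y$ is purely imaginary, so its real part changes by at most $Ce^{0.8|\theta|}\min(|y|^2,1)$ between $\theta$ and $z$. Taking $c_0$ small proves both claims.

LEMMA 4. *There is an absolute constant $A_0$ such that, for $A\ge A_0$, the function $K=Ad\,\psi$ is the cumulant generating function of a random vector $X_0$.*

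PROOF. Put $n=Ad$ and

$$f(x)=(2\pi)^{-d}\int\exp\{K(\theta+iy)-(\theta+iy)\cdot x\}\,dy.$$

By (A.11) and contour shifting, $f$ does not depend on $\theta$. It is real and continuous, decays faster than any exponential, and has Laplace transform $e^K$. In particular $\int f=1$, so it suffices to prove that $f$ never vanishes.

By (A.10) and (A.11), the Hessian $\Gamma=K''(\theta)$ has eigenvalues between $cne^{0.8|\theta|}$ and $Cne^{|\theta|}$. Given $x$, we may therefore choose $\theta$ with $\nabla K(\theta)=x$. Substituting $y=\Gamma^{-1/2}w$ shows that $f(x)$ is a positive multiple of $Ee^{H(Z)}$, where

$$H(w)=K(\theta+i\Gamma^{-1/2}w)-K(\theta)-ix\cdot\Gamma^{-1/2}w+w\cdot w/2.$$

Third derivatives of $K$ within distance 1 of $\theta$ are at most $Cne^{|\theta|}$. Thus

$$|H(w)|\le|w|^3/\Lambda\quad\text{for }|w|\le\Lambda,\qquad\Lambda=c\sqrt n\,e^{0.2|\theta|}.$$

Take $r^2=C_5d$ with $C_5$ large, and then take $A_0$ large. By Lemma 3, the region $|Z|\le r/2$ contributes at least $e^{-2d}$ in modulus to $Ee^{H(Z)}$. On $r/2<|Z|\le\Lambda/4$ we have $|H|\le|Z|^2/4$, and the contribution is at most $e^{-4d}$.

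On $|Z|>\Lambda/4$ we have $|y|^2\ge ce^{-0.6|\theta|}$. By (A.11), this region contributes at most

$$(Ce^{|\theta|})^{d/2}\exp(-cAd\,e^{0.2|\theta|})\le e^{-4d}.$$

Hence $f(x)\ne0$. $\square$

LEMMA 5. *There is an absolute constant $\eta>0$ with the following property. If $A\ge A_0$, and $h,R>0$ satisfy $Ad\,e^{3hR}\le\eta R^2$, then there is a vector $Y$, independent of $X_0$, such that $hX_0+Y$ is within $e^{-R^2/4}$ of $Z$ in total variation.*

PROOF. The hypothesis implies $Adh^2\le\eta$. By (A.10),

$$|K(hz)|\le\eta|z|^2/2+C\eta R^2\qquad\text{for }|\operatorname{Re}z|\le3R.$$

Let $f$ now be the inverse Laplace transform of $\exp\{z\cdot z/2-K(hz)\}$. It is real, has integral 1, and its convolution with the law of $hX_0$ is $\phi$. For $|x|\le R$,

$$f(x)=\phi(x)\,E\exp[-K\{h(x+iZ)\}].$$

By Lemma 3, the region $|Z|\le R/2$ contributes at least $e^{-C\eta R^2-1}$ in modulus to the expectation. Its complement contributes at most $e^{-cR^2}$. For small $\eta$, therefore, $f$ has no zeros in the ball $|x|\le R$.

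For $|x|>R$, shift the contour to $\operatorname{Re}z=Rx/|x|$. This gives

$$|f(x)|\le C^d\exp(-R|x|+R^2/2+C\eta R^2).$$

Since $\int e^{-R|x|/8}dx\le(C\sqrt d/R)^d\le1$, it follows that $\int_{|x|>R}|f|\le e^{-R^2/4}$. Hence $f>0$ on the ball. Let $Y$ have density proportional to the restriction of $f$ to that ball. $\square$

A.7. *Lower bounds in Theorem 1.* In both cases take $R^2=4L$ and $X=hX_0$, with $Y$ from Lemma 5. The total variation error is then at most $\varepsilon$, so part (c) is proved at the same time.

Let $W=X_1+X_2-2X_3$, where the $X_j$ are independent copies of $X_0$. It is centered, with cumulant generating function $2K(z)+K(-2z)$. The same combination of independent copies of any normal vector is symmetric about 0.

For part (a), take $A=A_0$ and $h=\log(L/d)/(6R)$. Lemma 5 applies when $L\ge C_0d$, with $C_0$ large. Reading off the cubic term of the cumulant generating function gives

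$$ET(W)=-36A_0dc_0\sum T_{ijl}^2\le-cd^3.$$

By (A.1) and (A.10), $P(|W|>y)\le e^{Cd-y/2}$. So, for a large absolute constant $b$, the event $|W|>bd$ contributes at most $cd^3/2$ to $E|T(W)|$.

Multiply $T(x)/d^2$ by a radial cutoff that decreases linearly from 1 at $|x|=bd$ to 0 at $|x|=2bd$. The resulting function $\chi$ is odd, $C$-Lipschitz and bounded by $Cd$, and $E\chi(W)\le-cd/2$. Its expectation under any symmetric law is zero. Consequently, every coupling of $X_0$ with a normal vector $G$ satisfies

$$E\min(|X_0-G|,d)\ge cd.$$

Rescale by $h$, and note that $hd\le\sqrt d$. This gives $\inf_G\rho(X,G)\ge chd\ge c\,r(d,\varepsilon)$. It also gives $\inf_G\mathrm{LP}(X,G)\ge c\min(1,hd)$, as asserted in Section 3. For $L<C_0d$, use the example constructed for $L=C_0d$.

For part (b), it suffices to treat $d=1$. In higher dimensions, append zeros to $X$ and independent standard normal coordinates to $Y$. Take

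$$T(z)=z^3,\qquad h=\frac{\log L}{6R},\qquad A=a_0\log L,$$

with $a_0$ a small absolute constant. Lemmas 4 and 5 apply for large $L$. Since $g(2)\ge g(1)\ge1$, the odd part of $K$ yields

$$Ee^{-W}\ge e^{12c_0A}Ee^W. \tag{A.12}$$

Also $Ee^{-W}\ge1$, and $Ee^{-2W}\le e^{CA}\le L^{1/4}$ by (A.10).

Suppose that $\mathrm{LP}(X,G)<s:=c_0Ah$ for some normal $G$. Then $W$ is within $4s/h$ of a symmetric variable, except with probability $3s$. It can therefore be coupled with a copy $W'$ of itself so that $|W+W'|\le8s/h$, except with probability $6s$. By the Cauchy–Schwarz inequality,

$$Ee^{-W}\le e^{8c_0A}Ee^W+(6sL^{1/4})^{1/2}.$$

For large $L$ the last term is at most $\frac12$, and this contradicts (A.12). Hence

$$\inf_G\mathrm{LP}(X,G)\ge c_0Ah\ge cL^{-1/2}(\log L)^2,$$

which completes the proof of Theorem 1.
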